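\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^n}
\newcommand{\cM}{\mathcal M}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\one}{\mathbf1}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\title{\bfseries The Complete Besov Range of the Fourier Extension Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
R.~and V.~Shahmurov showed that the extension operator of $\mathbb S^2$
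maps $B^0_{2,4}(\mathbb S^2)$ into $L^4(\RR^3)$. We determine, in every
dimension and with all endpoints, which Besov spaces $B^s_{p,r}(\Sph)$,
$1\le p,r\le\infty$, are mapped into a Lebesgue space $L^q$ or a Lorentz
space $L^{q,\rho}$. For $p\le2$ the classification holds on every smooth
hypersurface with nonvanishing Gaussian curvature, of any signature, and
needs only classical results. For $p>2$ it is equivalent to the
restriction conjecture for the surface, which is classical for curves and
was obtained for spheres in recent preprints of OpenAI and Chung. In
particular, every finite-exponent $L^p\to L^q$ extension estimate for the
sphere improves to $B^0_{p,q}\to L^q$. The main step is a decay estimate
for the product of two separated frequency bands, proved without
spherical harmonics.
\end{abstract}
\medskip
\noindent\textbf{Keywords.} Fourier restriction; Besov space; Lorentz
space; Stein--Tomas inequality; transversality.\par
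\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 42B10;
Secondary 42B20, 42B35, 46E35.

\section{Introduction}
\subsection{Which angular norms control an extension}
Let $\Sigma\subset\RR^{n+1}$, $n\ge1$, be a smooth hypersurface with
nonvanishing Gaussian curvature. Its principal curvatures may have either
sign. Fix a compact set $\Sigma_0\subset\Sigma$ with nonempty interior; on
the sphere take $\Sigma_0=\Sigma$. For a distribution $g$ supported in
$\Sigma_0$, the extension
\[
 Eg(X)=\int_\Sigma e^{iX\cdot\omega}g(\omega)\,d\sigma(\omega),
 \qquad X\in\RR^{n+1},
\]
is a smooth function. Its integrability is governed by the numbers
\[
 q_0=\frac{2(n+1)}n,\qquad q(p)=\frac{n+2}n\,p',\qquad
 s_c=s_c(p,q)=\frac{n+2}q-\frac n{p'}.
\]
Note that $s_c=0$ exactly when $q=q(p)$, and that $q(p)>q_0$ exactly when
$p<q_0$. We write $(\mathrm R_p)$ for the assertion that
\begin{equation}\label{eq:Rp}
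 \norm{Eg}_{L^{q(p)}(\RR^{n+1})}\le C\norm g_{L^p(\Sigma)}
\end{equation}
for $g$ supported in any given compact subset of $\Sigma$. Let $p_\Sigma$
be the supremum of the $p$ for which it holds. The case $p=1$ is trivial
and $p=2$ is the Stein--Tomas theorem \cite{tomas,stein}. Hence
$2\le p_\Sigma\le q_0$, and the restriction conjecture for $\Sigma$ says
that $p_\Sigma=q_0$.

A Lebesgue norm does not record how $g$ is spread over frequency scales,
whereas a Besov norm does. Let $\varphi_0\in C_c^\infty(\{|z|<2\})$ equal
one on the unit ball of $\RR^n$. Let $S_k$ be the Fourier multiplier with
symbol $\varphi_0(2^{-k}z)$ for $k\ge0$, and let $S_k=0$ for $k<0$. Put
\[
 \Delta_j=S_j-S_{j-1},\qquad \tD_j=S_{j+1}-S_{j-2},\qquad
 \norm g_{B^s_{p,r}(\RR^n)}
 =\big\|\big(2^{js}\norm{\Delta_jg}_p\big)_{j\ge0}\big\|_{\ell^r},
\]
so that $\tD_j\Delta_j=\Delta_j$. We denote by $B^s_{p,r}$ the
corresponding space of distributions supported in $\Sigma_0$, defined
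through charts and a partition of unity \cite{triebel}. On the sphere an
equivalent norm is obtained from dyadic blocks of spherical harmonics
\cite{gellermayeli}.

R.~and V.~Shahmurov \cite{shahmurov} recently proved that
\begin{equation}\label{eq:SS}
 \norm{Eg}_{L^4(\RR^3)}\le C\norm g_{B^0_{2,4}(\mathbb S^2)},
\end{equation}
and that the summation exponent $4$ cannot be increased. Their argument
uses exact Hankel expansions and the fact that $q(2)=4$ when $n=2$. They
ask what remains true on other surfaces. We show that \eqref{eq:SS} is one
point of a range that can be described completely, and that neither
rotational symmetry nor convexity is responsible for it.

\subsection{Relation to earlier restriction theory}
For curves, $p_\Sigma=q_0$ by the theorems of Zygmund and H\"ormander
\cite{zygmund,hormander}. For $\Sph$ with $n\ge2$, Chung
\cite[Theorem~1.1]{chung} proves that $E:L^p(\Sph)\to L^q(\RR^{n+1})$ is
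bounded if and only if $q>q_0$ and $q\ge q(p)$. He takes the range
$q>q(p)$ from OpenAI's work on local smoothing \cite{openai}, and reaches
the line $q=q(p)$ by the bilinear method of Tao, Vargas and Vega
\cite{tvv}. Thus
\begin{equation}\label{eq:input}
 p_{\Sph}=q_0 .
\end{equation}
The papers \cite{chung,openai} are recent preprints. We use them only
through \eqref{eq:input}, and only when $p>2$ and $n\ge2$.

Besides \eqref{eq:SS}, two earlier theorems lie inside the range found
here. Bak and Seeger \cite{bakseeger} proved that $E$ maps $L^2$ into
$L^{q(2),2}$. Cho, Guo and Lee \cite{cgl} proved that it maps
$H^{s_c(2,q)}$ into $L^q$ for $q_0<q<q(2)$. We use the first result at one
endpoint, and we follow the second in splitting the band $2^j$ at distance
$4^j$.

More is known for the paraboloid. The refined Strichartz inequalities of
Moyua--Vargas--Vega and B\'egout--Vargas \cite{mvv,begoutvargas} contain a
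dyadic $\ell^q$ refinement for $p=2$, because the pseudoconformal symmetry
allows their cubes to be placed on either side of the Fourier transform.
Lee, Rogers and Seeger \cite{lrs} relate restriction for the paraboloid to
Besov estimates for the Schr\"odinger group. A general hypersurface has no
such symmetry.

From \cite{shahmurov} we take the reduction to a separated-band estimate,
the division of space into inner, Fresnel and far regions, and the plan of
proving transversality sector by sector. The estimates carried out in
those regions are different. Lemma~\ref{lem:transverse} is a variant of
Bourgain's bilinear estimate \cite{bourgain}. We derive it by the $TT^*$
method \cite{keeltao}, with a spatial direction in the role of time, as in
the lateral estimates of Ionescu and Kenig \cite{ionescukenig}. Summation
arguments like Lemma~\ref{lem:sum} are familiar from refined Strichartz
theory \cite{killipvisan}. The use of Besicovitch sets at $q=q_0$ is due to
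Beckner, Carbery, Semmes and Soria \cite{bcss}.

\subsection{Main results and what they say}
Throughout, $s\in\RR$ and $1\le p,r,\rho\le\infty$. We begin with the
sphere and Lebesgue targets.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<q<\infty$. The inequality
\begin{equation}\label{eq:main}
 \boxed{\quad\norm{Eg}_{L^q(\RR^{n+1})}\le C\norm g_{B^s_{p,r}(\Sph)}\quad}
\end{equation}
holds if and only if $q>q_0$ and either $s>\max\{s_c,0\}$, or
$s=\max\{s_c,0\}$ and $r\le q$.
\end{theorem}

The choice $n=p=2$, $q=4$ gives \eqref{eq:SS}. For $1<p<q_0$ and $q=q(p)$
we have $L^p\subset B^0_{p,\max\{p,2\}}\subsetneq B^0_{p,q}$. So
\eqref{eq:main} strictly strengthens the sharp restriction theorem at
every finite point of the scaling line. The exponent $q=\infty$ is settled
in Proposition~\ref{prop:infty}.

Theorem~\ref{thm:main} is the case $\rho=q$ of the next statement,
combined with $p_{\Sph}=q_0$. Here
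$\norm F_{q,\rho}=\norm{\tau^{1/q}F^*(\tau)}_{L^\rho(d\tau/\tau)}$ is the
Lorentz quasi-norm.

\begin{theorem}\label{thm:lorentz}
Let $0<q<\infty$. If $E:B^s_{p,r}\to L^{q,\rho}(\RR^{n+1})$ is bounded,
then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q>q_0$, or $q=q_0$ and $\rho=\infty$;
\item $s\ge\max\{s_c,0\}$;
\item if $s=\max\{s_c,0\}$, the relevant entry of the following table
holds.
\end{enumerate}
\[
\begin{array}{lccc}
\toprule
 & s_c>0 & s_c=0 & s_c<0\\
\midrule
q>q_0 & r\le\rho & p\le\rho\ \text{ and }\ r\le\min\{q,\rho\}
      & r<q,\ \text{ or }\ r=q\le\rho\\
q=q_0 & r\le q_0 & \text{never} & \text{never}\\
\bottomrule
\end{array}
\]
Conversely, \textup{(i)--(iii)} imply boundedness whenever
\begin{equation}\label{eq:H}
 p\le2,\qquad\text{or}\qquad p<p_\Sigma,\qquad\text{or}\qquad p_\Sigma=q_0 .
\end{equation}
\end{theorem}

For example, on every $\Sigma$ and in every dimension,
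\[
 E:B^0_{2,\rho}\to L^{q(2),\rho},\qquad 2\le\rho\le q(2).
\]
This scale joins the Bak--Seeger theorem to \eqref{eq:SS}. A hypothesis
like \eqref{eq:H} cannot be avoided: by the inclusion noted above, the
converse for all $p$ and all $\Sigma_0$ implies $p_\Sigma=q_0$.

The key estimate is local. After a rigid motion, $\Sigma$ is near any
given point the graph of a function $\phi$ over a ball
$\Omega\subset\RR^n$ centered at $0$. We may assume that $\phi$ is smooth
near $\overline\Omega$, that $\phi(0)=0$ and $\nabla\phi(0)=0$, and that
\begin{equation}\label{eq:bilip}
 |\nabla\phi(\xi)-\nabla\phi(\eta)|\asymp|\xi-\eta|,\qquad \xi,\eta\in\Omega .
\end{equation}
Fix $a\in C_c^\infty(\Omega)$ equal to one near $0$, let $Q=\supp a$, and
set
\[
 Th(x,t)=\int_\Omega e^{i(x\cdot\xi+t\phi(\xi))}h(\xi)\,d\xi,
 \qquad T_jf=T(a\tD_jf).
\]

\begin{theorem}\label{thm:bilinear}
There is $\gamma=\gamma(n)>0$ such that, for all $j,k\ge0$,
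\begin{equation}\label{eq:bilinear}
 \boxed{\quad\norm{T_jf\;T_kg}_{L^{(n+2)/n}(\RR^{n+1})}
 \le C2^{-\gamma|j-k|}\norm f_2\norm g_2 .\quad}
\end{equation}
\end{theorem}

On the restriction side, the results say that Fourier traces lie in a
space smaller than the usual one.

\begin{corollary}\label{cor:dual}
If $1<b<2(n+1)/(n+2)$ and $\nu=nb'/(n+2)$, then
\[
 \big\|\widehat f|_{\Sph}\big\|_{B^0_{\nu,b}(\Sph)}\le C\norm f_{L^b(\RR^{n+1})},
 \qquad f\in\mathcal S(\RR^{n+1}).
\]
\end{corollary}
\begin{proof}
Put $q=b'$ and $p=\nu'$, so that $q=q(p)>q_0$. For smooth $g$,
Theorem~\ref{thm:main} gives
$|\int\widehat f\,\overline g\,d\sigma|=|\int f\,\overline{Eg}|
\le C\norm f_b\norm g_{B^0_{p,q}}$. Smooth functions are dense in
$B^0_{p,q}$, whose dual is $B^0_{\nu,b}$.
\end{proof}

\subsection{Plan of the proof}
Think of $T_jf$ as a superposition of rays that start at distance about
$2^j$ from the origin. Let $L=2^j\ll K=2^k$. At a point with $|t|\asymp R$,
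the rays of the low band have velocity within $L/R$ of $x/t$, while those
of the high band differ from $x/t$ by about $K/R$.
Section~\ref{sec:transverse} turns such a mismatch into a gain, and
Section~\ref{sec:leak} makes the description by rays rigorous.
Sections~\ref{sec:innerfar} and~\ref{sec:fresnel} prove
Theorem~\ref{thm:bilinear}. The restriction estimates beyond Stein--Tomas
enter only in Section~\ref{sec:suff}, which proves sufficiency.
Section~\ref{sec:nec} proves necessity.

\section{Graph reduction and basic estimates}
By a partition of unity, an upper bound for $E$ follows from the same
bound for $g\mapsto T(ag)$ on $B^s_{p,r}(\RR^n)$. The series
$T(ag)=\sum_jT_j\Delta_jg$ converges pointwise. Conversely, if the graph
lies in $\Sigma_0$, a bound for $E$ implies the bound for $T(ag)$. Implicit
constants may depend on the surface, the cutoffs and the exponents.

Call $p$ \emph{good} if $1\le p\le2$ or $1\le p<p_\Sigma$. A good exponent
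satisfies $p<q_0$, and $(\mathrm R_p)$ holds for it by interpolation. Thus
$\norm{Th}_{q(p)}\lesssim\norm h_p$ for $h$ supported in a fixed compact
subset of $\Omega$.

Stationary phase gives
\begin{equation}\label{eq:decay}
 |T\chi(x,t)|\le C_\chi(1+|x|+|t|)^{-n/2},\qquad\chi\in C_c^\infty(\Omega).
\end{equation}
For $h$ supported in a fixed compact subset of $\Omega$, write $h=\chi h$
and expand $h$ in plane waves. Together with Plancherel's theorem this
gives
\begin{equation}\label{eq:disp}
 \norm{Th(\cdot,t)}_\infty\lesssim|t|^{-n/2}\|\widehat h\|_1,\qquad
 \norm{Th(\cdot,t)}_2\lesssim\norm h_2 .
\end{equation}
We use frequency localization through two standard facts:
\begin{gather}
 \|\partial^\alpha(a\tD_jf)\|_p\lesssim2^{j|\alpha|}\norm f_p,
 \label{eq:upper}\\
 \tD_kg=2^{-k}\sum_{l=1}^n\partial_lg_l\quad
 \text{with $g_l$ smooth and }\norm{g_l}_p\lesssim\norm g_p\qquad(k\ge2).
 \label{eq:lower}
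\end{gather}
Integration by parts gives, for $h\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:ibp}
 T(i\partial_lh)=x_l\,Th+t\,T(h\,\partial_l\phi).
\end{equation}

\begin{lemma}\label{lem:times}
Let $q=q(2)$ and $I_R=\{(x,t):R\le|t|<2R\}$. If $\supp h\subset Q$, then
\[
 \sum_{R\in2^{\mathbb Z}}\norm{Th}_{L^q(I_R)}^2\lesssim\norm h_2^2 .
\]
\end{lemma}
\begin{proof}
Let $Vh=T(\chi h)$, where $\chi\in C_c^\infty(\Omega)$ is real and equals
one on $Q$. By duality and Schur's test, it suffices to show that
\[
 |\langle V^*F,V^*F'\rangle|\lesssim(R/R')^{1/q}\norm F_{q'}\norm{F'}_{q'}
\]
when $F,F'$ are supported in $I_R,I_{R'}$ and $R\le R'$. For $R'\le2R$ this
is Stein--Tomas. In general, $VV^*$ acts from time $t'$ to time $t$ by
convolution with $T(\chi^2)(\cdot,t-t')$. Interpolating its $L^2$ bound
with \eqref{eq:decay} shows that it maps $L^{q'}(\RR^n)$ to $L^q(\RR^n)$
with norm $O(|t-t'|^{-2/q})$, because $n/2-n/q=2/q$. If $R'\ge4R$, then
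$|t-t'|\ge R'/2$, and H\"older's inequality in $t$ and $t'$ gives the
factor $R'^{-2/q}(RR')^{1/q}=(R/R')^{1/q}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $2\le q<\infty$ and $\gamma>0$. Suppose that $F_j\ge0$, $A_j\ge0$, and
$\norm{F_jF_k}_{q/2}\le2^{-\gamma|j-k|}A_jA_k$ for all $j,k$. Then
$\|\sum_jF_j\|_q\lesssim\norm{(A_j)}_{\ell^q}$.
\end{lemma}
\begin{proof}
Fix an integer $m\ge q$. Then $(\sum F_j)^q\le(\sum F_j^{q/m})^m$. Expand
the right side, and consider a tuple $(j_1,\dots,j_m)$ whose largest and
smallest entries differ by $d$. Apply H\"older's inequality with exponent
$m/2$ to the product of these two factors, and with exponent $m$ to each of
the others. Since $\norm{F_j}_q\le A_j$, we get
\[
 \int\prod_{l=1}^mF_{j_l}^{q/m}
 \le2^{-\gamma qd/m}\prod_{l=1}^mA_{j_l}^{q/m}
 \le2^{-\gamma qd/m}\sum_{l=1}^mA_{j_l}^q .
\]
Given $d$, $l$ and $j_l$, there are at most $(2d+1)^{m-1}$ tuples. The sum
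over $d$ converges.
\end{proof}

\section{Mixed norms and transverse waves}\label{sec:transverse}
\begin{lemma}\label{lem:lateral}
Let $1\le l\le n$, $v_*\in\RR$ and $0<\theta\lesssim1$. Suppose $h$ is
supported in a subset of $Q$ of diameter $O(\theta)$ on which
$|\partial_l\phi-v_*|\asymp\theta$. Let $x'$ be $x$ with $x_l$ omitted, and
use the coordinates $y=x_l+v_*t$ and $z=(x',t)$. If $2<\mu,\nu<\infty$ and
$2/\mu+n/\nu=n/2$, then
\[
 \norm{Th}_{L^\mu_yL^\nu_z}\lesssim\theta^{1/\mu-1/\nu}\norm h_2 .
\]
\end{lemma}
\begin{proof}
Split $h$ into $O(1)$ pieces. We may then assume that it is supported in a
ball $B$ of radius $c\theta$, that $2B$ lies in a fixed compact subset of
$\Omega$, and that $|\partial_l\phi-v_*|\asymp\theta$ on $2B$. Let $\zeta$
be a real bump function adapted to $2B$ and equal to one on $B$. Define
$V(y)h=T(\zeta h)(y,\cdot)$. In the new coordinates the phase is
\[
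 \Phi=y\xi_l+x'\cdot\xi'+t\big(\phi(\xi)-v_*\xi_l\big).
\]
Since $\partial_l\phi-v_*$ has one sign on the convex set $2B$, the map
$\xi\mapsto(\xi',\phi(\xi)-v_*\xi_l)$ is injective there. Its Jacobian has
modulus comparable to $\theta$. Plancherel's theorem in $z$ gives
$\norm{V(y)}_{2\to2}\lesssim\theta^{-1/2}$.

The operator $V(y)V(y')^*$ is convolution with $T(\zeta^2)(y-y',\cdot)$. We
claim that
\[
 |T(\zeta^2)(y,z)|\lesssim(\theta/|y|)^{n/2}.
\]
If $|y|\le C\theta|t|$, this follows from \eqref{eq:disp}, because
$\|\widehat{\zeta^2}\|_1\lesssim1$. If $|y|>C\theta|t|$ and $C$ is large,
then on $2B$ we have $|\partial_l\Phi|\ge|y|/2$ and
$|\partial_l^m\Phi|\lesssim|t|\lesssim|y|\theta^{1-m}$ for $m\ge2$.
Integration by parts in $\xi_l$ gives the bound
$\theta^n(1+\theta|y|)^{-n}\le(\theta/|y|)^{n/2}$.

Interpolation now yields
$\norm{V(y)V(y')^*}_{\nu'\to\nu}\lesssim\theta^{2/\mu-2/\nu}|y-y'|^{-2/\mu}$.
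The Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument complete
the proof.
\end{proof}

The power of $\theta$ changes sign at $\mu=\nu=q(2)$. We can therefore
place a slow wave on one side of this point and a fast wave on the other.

\begin{lemma}\label{lem:transverse}
There is $\gamma_0=\gamma_0(n)\in(0,1]$ with the following property. Let
$v\in\RR^n$ and $0<\theta_1\le\theta_2$. Suppose
\[
 \supp h_1\subset Q\cap\{|\nabla\phi-v|\le\theta_1\},\qquad
 \supp h_2\subset Q\cap\{|\nabla\phi-v|\ge\theta_2\}.
\]
Then
$\norm{Th_1\,Th_2}_{q(2)/2}\lesssim(\theta_1/\theta_2)^{\gamma_0}\norm{h_1}_2\norm{h_2}_2$.
\end{lemma}
\begin{proof}
Write $q=q(2)$. By Stein--Tomas we may assume
$\theta_2\ge4\sqrt n\,\theta_1$, and we may assume $h_1\ne0$. Using
characteristic functions, decompose $h_2=\sum_{m\ge0}\sum_{l=1}^nh_{m,l}$,
where on the support of $h_{m,l}$
\[
 |\nabla\phi-v|\le2^{m+1}\theta_2,\qquad
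 |\partial_l\phi-v_l|\ge2^m\theta_2/\sqrt n .
\]
Since $\nabla\phi$ is bounded, only terms with $2^m\theta_2\lesssim1$
occur.

Fix $m,l$ and take $v_*=v_l+2\theta_1$. Then
$|\partial_l\phi-v_*|\asymp\theta_1$ on $\supp h_1$, and
$|\partial_l\phi-v_*|\asymp2^m\theta_2$ on $\supp h_{m,l}$. By
\eqref{eq:bilip}, these supports have diameters $O(\theta_1)$ and
$O(2^m\theta_2)$. Choose a small $\varepsilon=\varepsilon(n)>0$ and put
\[
 \frac1{\mu_\pm}=\frac1q\pm\varepsilon,\qquad
 \frac1{\nu_\pm}=\frac1q\mp\frac{2\varepsilon}n,\qquad
 \gamma_0=\frac{(n+2)\varepsilon}n .
\]
Both pairs are allowed in Lemma~\ref{lem:lateral}, and the change of
variables there preserves volume. By H\"older's inequality,
\[
 \norm{Th_1\,Th_{m,l}}_{q/2}
 \le\norm{Th_1}_{L^{\mu_+}_yL^{\nu_+}_z}\norm{Th_{m,l}}_{L^{\mu_-}_yL^{\nu_-}_z}
 \lesssim\theta_1^{\gamma_0}(2^m\theta_2)^{-\gamma_0}\norm{h_1}_2\norm{h_2}_2 .
\]
Now sum over $m$ and $l$.
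\end{proof}

\section{Leakage away from the stationary directions}\label{sec:leak}
Let $M\ge1$, $0<R\le M^2$ and $v\in\RR^n$. Define a sector and a weight by
\begin{gather*}
 \Gamma_{R,v}=\{(x,t):R\le|t|<2R,\ -x/t\in v+(M/R)[0,1)^n\},\\
 D(\xi)=\frac RM\big(\nabla\phi(\xi)-v\big),\qquad w_v=(1+|D|^2)^{1/2}.
\end{gather*}
Each sector has volume comparable to $M^nR$. As $v$ runs over
$(M/R)\mathbb Z^n$, the sectors partition $I_R$, and
\begin{equation}\label{eq:weights}
 \sum_vw_v(\xi)^{-n-1}\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:leak}
Let $h\in C_c^\infty(\Omega)$ and $h_\alpha=M^{-|\alpha|}\partial^\alpha h$.
The following hold uniformly in $M,R,v$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $\Gamma_{R,v}$ we have
$|T(M^{-1}\partial_lh)|\lesssim|T(D_lh)|+|Th|$.
\item There are $O(1)$ functions $\chi_\iota$ on $\Omega$ and multi-indices
$\alpha_\iota$, with $|\chi_\iota|\lesssim w_v^{-n-1}$ and
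$|\alpha_\iota|\le n+1$, such that on $\Gamma_{R,v}$
\[
 |Th|\le\sum_\iota|T(\chi_\iota h_{\alpha_\iota})| .
\]
\item On $\{|t|\le M\}$ the function $(1+|x|/M)^{n+1}|Th|$ is bounded by a
sum of the same form, with $|\chi_\iota|\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identity \eqref{eq:ibp} can be written as
\[
 T(iM^{-1}\partial_lh)=\frac{x_l+tv_l}M\,Th+\frac tR\,T(D_lh).
\]
On the sector, $|x+tv|\le2\sqrt n\,M$ and $1\le|t|/R<2$. This gives (a),
and also
\begin{equation}\label{eq:reverse}
 |T(D_lh)|\lesssim|T(M^{-1}\partial_lh)|+|Th| .
\end{equation}

For (b), write $w=w_v$. Let $\mathcal W^N$ be the class of smooth $\chi$
with $|\partial^\alpha\chi|\le C_\alpha M^{|\alpha|}w^{-N}$ for all
$\alpha$. Every derivative of $D$ of positive order is $O(R/M)=O(M)$. Hence
$w^{-2}$ and $D_lw^{-2}$ belong to $\mathcal W^1$. Insert
$1=w^{-2}+\sum_lD_l\cdot D_lw^{-2}$ and apply \eqref{eq:reverse}. For
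$\chi\in\mathcal W^N$ we obtain
\[
 |T(\chi h_\alpha)|\lesssim|T(w^{-2}\chi h_\alpha)|
 +\sum_l\Big(|T(D_lw^{-2}\chi h_\alpha)|
 +\big|T\big(M^{-1}\partial_l(D_lw^{-2}\chi h_\alpha)\big)\big|\Big).
\]
By the product rule, the right side is at most a sum of $O(1)$ terms
$|T(\widetilde\chi h_\beta)|$ with $\widetilde\chi\in\mathcal W^{N+1}$ and
$|\beta|\le|\alpha|+1$. Start from $\chi=1$, $\alpha=0$ and iterate $n+1$
times.

For (c), iterate in the same way the inequality
$M^{-1}|x_l|\,|Th|\le|T(M^{-1}\partial_lh)|+|T(h\,\partial_l\phi)|$, which
follows from \eqref{eq:ibp} when $|t|\le M$.
\end{proof}

\begin{corollary}\label{cor:sectors}
Let $p$ be good, $M\ge2^j$ and $R\le M^2$. Then
\begin{gather}
 \sum_{v\in(M/R)\mathbb Z^n}\norm{T_jf}_{L^{q(p)}(\Gamma_{R,v})}^p
 \lesssim\norm f_p^p,\label{eq:sectorsum}\\
 \norm{(1+2^{-j}|x|)^{n+1}T_jf}_{L^{q(p)}(|t|\le2^j)}\lesssim\norm f_p .
 \label{eq:innerweight}
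\end{gather}
\end{corollary}
\begin{proof}
Take $h=a\tD_jf$. By part (b) and $(\mathrm R_p)$, the term with index $v$
is at most a constant times
$\sum_{|\alpha|\le n+1}\norm{w_v^{-n-1}h_\alpha}_p^p$. Sum over $v$ using
\eqref{eq:weights} and \eqref{eq:upper}. For \eqref{eq:innerweight}, use
part (c) with $M=2^j$.
\end{proof}

\begin{corollary}\label{cor:far}
For every $g\in L^b(\RR^n)$, $1<b<\infty$, there is $G\ge0$ with
$\norm G_b\lesssim\norm g_b$ such that, for all $k\ge0$,
\[
 |T(aS_kg)(x,t)|+|T_kg(x,t)|\lesssim|t|^{-n/2}G(-x/t),\qquad|t|\ge4^k .
\]
\end{corollary}
\begin{proof}
Let $\cM$ be the Hardy--Littlewood maximal operator. Apply part (b) with
$R=|t|$, $M=|t|^{1/2}\ge2^k$ and $v=-x/t$. For $h=aS_kg$ and for
$h=a\tD_kg$ we have $|h_\alpha|\lesssim\one_Q\cM g$. Therefore
\[
 |Th(x,t)|\lesssim\int_Q\big(1+|t|^{1/2}|\nabla\phi(\xi)-v|\big)^{-n-1}
 \cM g(\xi)\,d\xi\lesssim|t|^{-n/2}\cM\widetilde g(v).
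\]
Here $\widetilde g=(\cM g)\circ(\nabla\phi)^{-1}$ on $\nabla\phi(Q)$, and
$\widetilde g=0$ elsewhere. Take $G=\cM\widetilde g$.
\end{proof}

\section{The inner region and the far field}\label{sec:innerfar}
We now prove Theorem~\ref{thm:bilinear}. In this section and the next,
$q=q(2)$ and $\norm f_2=\norm g_2=1$. By symmetry and Stein--Tomas we may
assume $k\ge j+2$. Put
\[
 L=2^j,\quad K=2^k,\quad\lambda=K/L,\quad M=\lambda^{1/2}L,\qquad
 u=T_jf,\quad U=T_kg .
\]
Then $L/M=M/K=\lambda^{-1/2}$ and $\norm u_q+\norm U_q\lesssim1$. We must
bound $\norm{uU}_{q/2}$ by a negative power of $\lambda$.

\subsection{The inner region}
Let $|t|\le L$. On the part where $|x|\ge M$, estimate
\eqref{eq:innerweight} bounds the $L^q$ norm of $u$ by $C\lambda^{-1/2}$.
On the part where $|x|\le M$, we use \eqref{eq:lower} and \eqref{eq:ibp}:
\[
 |U|\le\frac1K\sum_l\Big(M|T(ag_l)|+L|T(ag_l\,\partial_l\phi)|
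 +|T(g_l\,\partial_la)|\Big).
\]
So the $L^q$ norm of $U$ on this part is $O(\lambda^{-1/2})$. Hence
\begin{equation}\label{eq:inner}
 \norm{uU}_{L^{q/2}(|t|\le L)}\lesssim\lambda^{-1/2}.
\end{equation}

\subsection{The far field}
By Cauchy--Schwarz, the Fourier transform of $a\tD_jf$ has $L^1$ norm
$O(L^{n/2})$. Interpolating the two bounds in \eqref{eq:disp} gives
$\norm{u(\cdot,t)}_q\lesssim(L/|t|)^{2/q}$. Thus
$\norm u_{L^q(|t|\ge M^2)}^q\lesssim L^2/M^2$, and
\begin{equation}\label{eq:farbil}
 \norm{uU}_{L^{q/2}(|t|\ge M^2)}\lesssim\lambda^{-1/q}.
\end{equation}

\section{The Fresnel region}\label{sec:fresnel}
What remains is the union of the slabs $I_R$ with $R$ dyadic and
$L\le R<M^2$. For $v\in(M/R)\mathbb Z^n$ put
\[
 Y_{R,v}=\norm{uU}_{L^{q/2}(\Gamma_{R,v})},\qquad
 Y_R=\norm{uU}_{L^{q/2}(I_R)} .
\]

\subsection{One sector}
We claim that
\begin{equation}\label{eq:onesector}
 Y_{R,v}\lesssim\lambda^{-\gamma_0/8}.
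\end{equation}

\step{The high band.}
Let $\zeta=\zeta_0(\lambda^{-1/4}D)$, where
$\zeta_0\in C_c^\infty(\{|z|<2\})$ equals one on the unit ball. Then
$|\nabla(\zeta a)|\lesssim M$, and $|D|\le2\lambda^{1/4}$ on $\supp\zeta$.
By \eqref{eq:lower},
\[
 \zeta a\tD_kg=\frac MK\sum_l
 \Big(M^{-1}\partial_l(\zeta ag_l)-g_l\,M^{-1}\partial_l(\zeta a)\Big).
\]
Lemma~\ref{lem:leak}(a) and Stein--Tomas give
\[
 \|T(\zeta a\tD_kg)\|_{L^q(\Gamma_{R,v})}\lesssim\frac MK\lambda^{1/4}
 =\lambda^{-1/4}.
\]
We may therefore replace $U$ by $Th_2$, where $h_2=(1-\zeta)a\tD_kg$. This
function has $L^2$ norm $O(1)$ and is supported where
$|D|\ge\lambda^{1/4}$.

\step{The low band.}
By Lemma~\ref{lem:leak}(b) and \eqref{eq:upper}, on the sector $|u|$ is at
most a sum of $O(1)$ terms $|Th|$ with $\supp h\subset Q$ and
$\norm{w_vh}_2\lesssim1$. The part of $h$ where $|D|>\lambda^{1/8}$ has
$L^2$ norm $O(\lambda^{-1/8})$. By Stein--Tomas it contributes
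$O(\lambda^{-1/8})$ to $Y_{R,v}$. Call the other part $h_1$.

\step{The main term.}
Lemma~\ref{lem:transverse} applies to $h_1$ and $h_2$ with
$\theta_1=\lambda^{1/8}M/R$ and $\theta_2=\lambda^{1/4}M/R$. It gives
$\norm{Th_1Th_2}_{q/2}\lesssim\lambda^{-\gamma_0/8}$, which proves
\eqref{eq:onesector}.

\subsection{Summation and assembly}
The numbers of sectors and of slabs are not bounded in terms of $\lambda$.
In both sums we use summability with an exponent smaller than $q/2$.

We have $Y_{R,v}\le\norm u_{L^q(\Gamma_{R,v})}\norm U_{L^q(\Gamma_{R,v})}$.
The first factor is bounded in $\ell^2_v$ by \eqref{eq:sectorsum}, and the
second is bounded in $\ell^q_v$. So $\sum_vY_{R,v}^b\lesssim1$, where
$1/b=1/2+1/q$. Since $q>2$, we have $b<q/2$, and \eqref{eq:onesector} gives
\[
 Y_R^{q/2}=\sum_vY_{R,v}^{q/2}\lesssim\sup_vY_{R,v}^{q/2-b}
 \lesssim\lambda^{-\gamma_1}
\]
with $\gamma_1=\gamma_1(n)>0$. Next, Lemma~\ref{lem:times} and
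Cauchy--Schwarz give $\sum_RY_R\lesssim1$. Therefore
\[
 \sum_RY_R^{q/2}\lesssim\sup_RY_R^{q/2-1}\lesssim\lambda^{-\gamma_1(1-2/q)} .
\]
Together with \eqref{eq:inner} and \eqref{eq:farbil}, this proves
Theorem~\ref{thm:bilinear}.\qed

\section{From separated bands to Besov bounds}\label{sec:suff}
For a sequence $(f_j)$ write $\mathbf T(f_j)=\sum_jT_jf_j$, so that
$T(ag)=\mathbf T(\Delta_jg)$. We use three standard identities of real
interpolation \cite[Theorems~5.2.1, 5.3.1, 5.6.1]{bl}. Here $X$ is a Banach
space and $\ell^r_s(X)$ has the norm $\|(2^{js}\norm{f_j}_X)\|_{\ell^r}$.
\begin{itemize}
\item If $b_1\ne b_2$ and $1/b=(1-\theta)/b_1+\theta/b_2$, then
$(L^{b_1},L^{b_2})_{\theta,r}=L^{b,r}$, also for $X$-valued functions.
\item If $1/\rho=(1-\theta)/\rho_1+\theta/\rho_2$, then
$(L^{q,\rho_1},L^{q,\rho_2})_{\theta,\rho}=L^{q,\rho}$.
\item If $s_1\ne s_2$ and $s=(1-\theta)s_1+\theta s_2$, then
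$(\ell^1_{s_1}(X),\ell^1_{s_2}(X))_{\theta,r}=\ell^r_s(X)$.
\end{itemize}

\subsection{The scaling line}
\begin{proposition}\label{prop:line}
Let $p>1$ be good and let $q=q(p)$. Then
\begin{equation}\label{eq:absolute}
 \Big\|\sum_j|T_jf_j|\Big\|_q\lesssim\Big(\sum_j\norm{f_j}_p^q\Big)^{1/q}.
\end{equation}
Moreover, $E:B^0_{p,\rho}\to L^{q,\rho}$ is bounded for $p\le\rho\le q$.
\end{proposition}
\begin{proof}
If $p\ne2$, choose a good $p_1$ such that $p$ lies strictly between $2$ and
$p_1$. By $(\mathrm R_{p_1})$ and H\"older's inequality,
\[
 \norm{T_jf\,T_kg}_{q(p_1)/2}\lesssim\norm f_{p_1}\norm g_{p_1}
\]
uniformly in $j,k$. The quantity $1/q(p)$ is affine in $1/p$, and
$q(p_1)/2>1$. Bilinear Riesz--Thorin interpolation with \eqref{eq:bilinear}
gives, for some $\gamma'>0$,
\[
 \norm{T_jf\,T_kg}_{q/2}\lesssim2^{-\gamma'|j-k|}\norm f_p\norm g_p .
\]
For $p=2$ this is \eqref{eq:bilinear} itself. Lemma~\ref{lem:sum} now
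proves \eqref{eq:absolute}. In particular $\mathbf T:\ell^q(L^p)\to L^q$.

Next we show that $\mathbf T:\ell^p(L^p)\to L^{q,p}$. For $p=2$ we have
$\|\sum\tD_jf_j\|_2^2\lesssim\sum\norm{f_j}_2^2$, and the Bak--Seeger
theorem applies. For $p\ne2$ choose good exponents $1<p_1<p<p_2$. Since
$p_m<q(p_m)$, estimate \eqref{eq:absolute} shows that $\mathbf T$ maps
$L^{p_m}(\mathbb N\times\RR^n)$ into $L^{q(p_m)}$ for $m=1,2$. Real
interpolation with second index $p$ gives the claim.

A final real interpolation between these two bounds gives
$\mathbf T:\ell^\rho(L^p)\to L^{q,\rho}$ for $p<\rho<q$.
\end{proof}

\subsection{Positive regularity and the weak endpoint}
\begin{proposition}\label{prop:positive}
Let $p$ be good. Then $E:B^{s_c(p,q)}_{p,r}\to L^{q,r}$ is bounded for
$q_0<q<q(p)$ and every $r$. Also
$E:B^{s_c(p,q_0)}_{p,q_0}\to L^{q_0,\infty}$ is bounded.
\end{proposition}
\begin{proof}
Write $L=2^j$.

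\step{One band, near part.}
We claim that
\begin{equation}\label{eq:near}
 \norm{T_jf}_{L^b(|t|<L^2)}\lesssim L^{s_c(p,b)}\norm f_p,\qquad p\le b<q(p).
\end{equation}
Put $\kappa=1/b-1/q(p)\in(0,1]$, so that $s_c(p,b)=(n+2)\kappa$. For dyadic
$R$ with $L\le R<L^2$, use the sectors with $M=L$. H\"older's inequality on
each sector, \eqref{eq:sectorsum}, and the inclusion $\ell^p\subset\ell^b$
give
\[
 \norm{T_jf}_{L^b(I_R)}\lesssim(L^nR)^\kappa\norm f_p .
\]
The sum over $R$ is $O(L^{(n+2)\kappa})\norm f_p$. By
\eqref{eq:innerweight} and H\"older's inequality, the region $|t|\le L$
contributes $O(L^{(n+1)\kappa})\norm f_p$. This proves \eqref{eq:near}.

\step{One band, far part.}
Let $q_0<b<\infty$; then $b>p$. Apply Corollary~\ref{cor:far} to
$g=S_{j+2}f$, for which $T_jg=T_jf$. Bernstein's inequality gives
$\norm g_b\lesssim L^{n/p-n/b}\norm f_p$. Hence
\begin{equation}\label{eq:farlin}
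 \norm{T_jf}_{L^b(|t|\ge L^2)}
 \lesssim\Big(\int_{L^2}^\infty t^{n-nb/2}\,dt\Big)^{1/b}\norm g_b
 \lesssim L^{s_c(p,b)}\norm f_p .
\end{equation}

\step{The range $q>q_0$.}
By \eqref{eq:near} and \eqref{eq:farlin}, $\mathbf T$ maps
$\ell^1_{s_c(p,b)}(L^p)$ into $L^b$ for $q_0<b<q(p)$. Interpolate between
two values of $b$ on either side of $q$. This proves the first assertion.

\step{The endpoint $q=q_0$.}
Here $s_c=n/p-n/q_0>0$. Write $T(ag)=F_1+F_2$, where
\[
 F_1=\sum_j\one_{\{|t|<4^j\}}T_j\Delta_jg .
\]
Since $p<q_0<q(p)$, estimate \eqref{eq:near} holds for $b$ on both sides of
$q_0$. The same interpolation gives
$\norm{F_1}_{q_0}\lesssim\norm g_{B^{s_c}_{p,q_0}}$. Likewise, Bernstein's
inequality for $b$ on both sides of $q_0$ gives
$\norm g_{q_0}\lesssim\norm g_{B^{s_c}_{p,q_0}}$.

The function $F_2$ vanishes for $|t|<1$, and equals $T(aS_kg)$ for
$4^k\le|t|<4^{k+1}$. By Corollary~\ref{cor:far},
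$|F_2|\lesssim|t|^{-n/2}G(-x/t)$ with
$\norm G_{q_0}\lesssim\norm g_{q_0}$. The substitution $x=-tv$ shows that,
for any $G\ge0$ and $\tau>0$,
\begin{equation}\label{eq:distribution}
 \big|\{(x,t):|t|^{-n/2}G(-x/t)>\tau\}\big|
 =\frac2{n+1}\,\tau^{-q_0}\norm G_{q_0}^{q_0}.
\end{equation}
Thus $\norm{F_2}_{q_0,\infty}\lesssim\norm g_{q_0}$, and the proof is
complete.
\end{proof}

\subsection{Sufficiency in Theorem~\ref{thm:lorentz}}
Assume \eqref{eq:H} and (i)--(iii). Every $\widetilde p\le p$ with
$\widetilde p<q_0$ is then good. Our distributions have compact support, so
$B^s_{p,r}\subset B^s_{\widetilde p,r}$ for $\widetilde p\le p$. We also
use the inclusions $L^{q_1}\cap L^{q_2}\subset L^{q,1}$ for $q_1<q<q_2$.

\step{The case $q>q_0$, $s=\max\{s_c,0\}$.}
If $s_c\ge0$, then $p<q_0$, so $p$ is good. For $s_c>0$ use
Proposition~\ref{prop:positive}. For $s_c=0$ use
Proposition~\ref{prop:line} with second index $\min\{q,\rho\}$.

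If $s_c<0$, define $\widetilde p<p$ by $q(\widetilde p)=q$. Then
$1<\widetilde p<q_0$, and Proposition~\ref{prop:line} shows that $E$ maps
$B^0_{p,q}\subset B^0_{\widetilde p,q}$ into $L^q$. This covers
$r=q\le\rho$. If $r<q$, apply the same conclusion to two exponents
$q_1<q<q_2$ with $q_1>\max\{r,q_0,q(p)\}$. It gives $Eg\in L^{q,1}$.

\step{The case $q>q_0$, $s>\max\{s_c,0\}$.}
Choose $q_1\in(q_0,q)$ with $s>s_1:=\max\{s_c(p,q_1),0\}$. By the previous
case, $E$ maps $B^s_{p,r}\subset B^{s_1}_{p,1}$ into $L^{q_1}$. It also
maps $B^s_{p,r}\subset L^1$ into $L^\infty$. Hence $Eg\in L^{q,1}$.

\step{The case $q=q_0$, $\rho=\infty$.}
If $s=s_c>0$, then $p<q_0$ and Proposition~\ref{prop:positive} applies. If
$s>\max\{s_c,0\}$, choose $\widetilde p\le p$ with $\widetilde p<q_0$ and
$s_c(\widetilde p,q_0)<s$. Then
$B^s_{p,r}\subset B^{s_c(\widetilde p,q_0)}_{\widetilde p,q_0}$, and the
same proposition applies.\qed

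\section{Sharpness of all the conditions}\label{sec:nec}
Choose the graph inside $\Sigma_0$ and suppose that
\begin{equation}\label{eq:assume}
 \norm{T(ag)}_{q,\rho}\lesssim\norm g_{B^s_{p,r}(\RR^n)},\qquad
 g\in\mathcal S(\RR^n).
\end{equation}
Fix $\psi\in\mathcal S$ with $\psi(0)\ne0$ and
$\supp\widehat\psi\subset\{1\le|z|\le2\}$. If the functions $g_m$ have
Fourier support in annuli $|z|\asymp L_m$, with $L_1\ge1$ and
$L_{m+1}\ge2L_m$, then
\begin{equation}\label{eq:lacunary}
 \Big\|\sum_mg_m\Big\|_{B^s_{p,r}}
 \lesssim\big\|\big(L_m^s\norm{g_m}_p\big)\big\|_{\ell^r}.
\end{equation}
Multiplying $g$ by $e^{-iy\cdot\xi}$ translates $T(ag)$ by $(y,0)$. If
$\widehat g$ has compact support and $|y|$ is large, it also moves that
support into $|z|\asymp|y|$. Letting $|y|\to\infty$ in \eqref{eq:assume}
shows that $s\ge0$. When $s=0$ it shows that
\begin{equation}\label{eq:oneband}
 \norm{T(ag)}_{q,\rho}\lesssim\norm g_p
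 \qquad\text{whenever }\widehat g\in C_c^\infty .
\end{equation}

\subsection{Behavior at infinity}
By stationary phase, for $t\ne0$,
\[
 \lim_{R\to\infty}R^{n/2}|T(ag)(Rx,Rt)|=|t|^{-n/2}G(-x/t).
\]
Here $G\circ\nabla\phi=(2\pi)^{n/2}|\det\phi''|^{-1/2}|ag|$ on $\Omega$,
and $G=0$ off $\nabla\phi(\Omega)$. The function under the limit has
$L^{q,\rho}$ quasi-norm $R^{n/2-(n+1)/q}\norm{T(ag)}_{q,\rho}$. Fatou's
lemma therefore excludes $q<q_0$. If $q=q_0$, Fatou's lemma and
\eqref{eq:distribution} force $\rho=\infty$ and
\begin{equation}\label{eq:trace}
 \norm{ag}_{q_0}\lesssim\norm g_{B^s_{p,r}} .
\end{equation}
This proves (i).

\subsection{Many translates}
Let $s=0$. There is a ball $A$ on which $|T(a\psi)|\ge2c>0$. Given positive
numbers $c_1,\dots,c_J$, take $g=\sum_mc_me^{-iy_m\cdot\xi}\psi$ with
$|y_m|$ increasing very rapidly. By \eqref{eq:decay}, $|T(ag)|\ge c\,c_m$
on the disjoint balls $A+(y_m,0)$. So \eqref{eq:assume} and
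\eqref{eq:lacunary} give
$\norm{(c_m)}_{\ell^{q,\rho}}\lesssim\norm{(c_m)}_{\ell^r}$. The choice
$c_m=1$ yields $r\le q$. If $r=q$, the choice $c_m=m^{-1/q}$ yields
$\rho\ge q$.

\subsection{Many concentration scales}
Define $b\in(1,q_0]$ by $q(b)=q$, that is, $n/b=n-(n+2)/q$. Let
$\psi_L=L^{n/b}\psi(L\cdot)$ and $F_L=T(a\psi_L)$. As $L\to\infty$,
\[
 L^{(n+2)/q}F_L(Lx,L^2t)\longrightarrow
 \int e^{i(x\cdot\xi+t\,\xi\cdot\phi''(0)\xi/2)}\psi(\xi)\,d\xi
\]
locally uniformly. The limit is continuous and not identically zero. Hence,
for large $L$, we have $|F_L|\ge2cL^{-(n+2)/q}$ on a set $A_L$ of measure
comparable to $L^{n+2}$, on which $|t|\asymp L^2$. Since
$\norm{\psi_L}_p\asymp L^{-s_c}$, estimate \eqref{eq:assume} forces
$s\ge s_c$. This completes the proof of (ii).

Now let $s=s_c$ and $g_J=\sum_{m=1}^J\psi_{L_m}$. Everywhere we have
$|F_L|\lesssim L^{-(n+2)/q}$ and $|F_L|\le C_L|t|^{-n/2}$. Also
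$(n+2)/q<n$. If the $L_m$ increase rapidly enough, the first bound controls
the later terms on $A_{L_m}$ and the second controls the earlier ones. Thus
$|T(ag_J)|\ge cL_m^{-(n+2)/q}$ on $A_{L_m}$. Each $m$ then contributes a
fixed amount to the Lorentz quasi-norm, on its own range of $\tau$. So
\[
 \norm{T(ag_J)}_{q,\rho}\gtrsim J^{1/\rho},\qquad
 \norm{g_J}_{B^{s_c}_{p,r}}\lesssim J^{1/r},\qquad
 \norm{g_J}_b\asymp\norm{ag_J}_b\asymp J^{1/b}.
\]
The last relation holds for rapidly increasing $L_m$, because
$\norm{\psi_L}_b$ is constant and $|\psi_L|^b$ concentrates at the origin.

Three conditions follow as $J\to\infty$. First, \eqref{eq:assume} gives
$r\le\rho$. Second, if $s_c=0$, then $b=p$ and \eqref{eq:oneband} gives
$p\le\rho$. Third, if $q=q_0$, then $b=q_0$ and \eqref{eq:trace} gives
$r\le q_0$. We have now obtained every entry of the table except the two
marked ``never''.

\subsection{Besicovitch compression}
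Suppose $q=q_0$, $\rho=\infty$ and $s=0$. Let $B$ be a small ball on which
$a=1$, and let $h\in C_c^\infty(B)$. Apply \eqref{eq:oneband} to $S_kh$ and
let $k\to\infty$. This gives
$\norm{Th}_{q_0,\infty}\lesssim\norm h_\infty$. Consequently, for every
measurable set $W$,
\begin{equation}\label{eq:kolmogorov}
 \int_W|Th|^2\lesssim|W|^{1-2/q_0}\norm h_\infty^2
 =|W|^{1/(n+1)}\norm h_\infty^2 .
\end{equation}

Let $\mathcal K\subset\RR^{n+1}$ be a compact null set containing a unit
segment in every direction. Let $\mathcal K_\delta$ be its
$\delta$-neighborhood and put $W=\delta^{-2}\mathcal K_\delta$. Choose
about $\delta^{-n}$ points $\xi_m\in\frac12B$ that are $3\delta$-separated.
For each $m$, the set $\delta^{-2}\mathcal K$ contains a segment of length
$\delta^{-2}$ with direction $(-\nabla\phi(\xi_m),1)$. Let $(x_m,t_m)$ be
its midpoint. With a fixed bump $\zeta\ge0$ supported in the unit ball, put
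\[
 h_m(\xi)=\zeta\big((\xi-\xi_m)/\delta\big)e^{-i(x_m\cdot\xi+t_m\phi(\xi))}.
\]
For small $c$, Taylor's formula gives $|Th_m|\gtrsim\delta^n$ on the tube
\[
 |t-t_m|\le c\delta^{-2},\qquad
 |x-x_m+(t-t_m)\nabla\phi(\xi_m)|\le c\delta^{-1}.
\]
This tube lies in $W$ and has volume comparable to $\delta^{-n-2}$. Apply
\eqref{eq:kolmogorov} to $h=\sum\pm h_m$ and average over the signs:
\[
 \delta^{-2}\lesssim\sum_m\int_W|Th_m|^2\lesssim|W|^{1/(n+1)}
 =\delta^{-2}|\mathcal K_\delta|^{1/(n+1)} .
\]
This is impossible, since $|\mathcal K_\delta|\to0$. The proof of
Theorem~\ref{thm:lorentz}, and hence of Theorem~\ref{thm:main}, is
complete.\qed

\subsection{The exponent \texorpdfstring{$q=\infty$}{q = infinity}}
\begin{proposition}\label{prop:infty}
On every $\Sigma$, the map $E:B^s_{p,r}\to L^\infty$ is bounded if and only
if $s>0$, or $s=0$ and $p>1$, or $s=0$ and $p=r=1$.
\end{proposition}
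\begin{proof}
Modulation excludes $s<0$, as above. The inclusion $B^0_{1,1}\subset L^1$
covers $s>0$ and the case $s=0$, $p=r=1$.

Let $s=0$ and $p>1$. We may assume $p\le2$. With $R=1+|x|+|t|$, we claim
that
\[
 |T_jf(x,t)|\lesssim\min\{R/2^j,\ (2^j/R)^{n/p'}\}\norm f_p .
\]
The first bound follows from \eqref{eq:lower} and \eqref{eq:ibp}. The
second is trivial for $p=1$. For $p=2$ it follows by expanding $\tD_jf$ in
plane waves and using \eqref{eq:decay} and Cauchy--Schwarz. The
intermediate cases follow by interpolation. The minimum has bounded sum
over $j$, so $E$ maps $B^0_{p,\infty}$ into $L^\infty$.

Finally let $s=0$ and $p=1$. Take $\eta\in\mathcal S$ with $\int\eta=1$ and
$\widehat\eta\in C_c^\infty$. Choose $\xi_1,\dots,\xi_J$ in the interior of
$\{a=1\}$ with $|\nabla\phi(\xi_m)|=c\,2^{-m}$. Put
$t=\varepsilon\delta^{-2}$ and
\[
 g(\xi)=\sum_{m=1}^J\delta^{-n}\eta\big((\xi-\xi_m)/\delta\big)
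 e^{-it(\phi(\xi_m)+\nabla\phi(\xi_m)\cdot(\xi-\xi_m))}.
\]
For small $\delta$, the $m$th term has Fourier support in
$|z|\asymp2^{-m}t$. Hence $\norm g_{B^0_{1,r}}\lesssim J^{1/r}$. As
$\delta\to0$,
\[
 T(ag)(0,t)\longrightarrow
 \sum_m\int e^{i\varepsilon\xi\cdot\phi''(\xi_m)\xi/2}\eta(\xi)\,d\xi .
\]
The limit has real part at least $J/2$ if $\varepsilon$ is a small fixed
number. Boundedness therefore forces $r=1$.
\end{proof}

\section{Scope, limitations and open problems}
The $\ell^q$ summation comes from a single fact: rays belonging to
different bands cross transversally wherever both bands are present.
Theorem~\ref{thm:bilinear} records this at the Stein--Tomas exponent, and
interpolation carries it into the interior of any known range of extension
estimates. Indeed, the proof of \eqref{eq:absolute} uses nothing about
$(p_1,q(p_1))$ except boundedness. If $T:L^{p_1}\to L^{q_1}$ is bounded,
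then \eqref{eq:absolute} holds whenever $(1/p,1/q)$ lies strictly between
$(1/p_1,1/q_1)$ and $(1/2,1/q(2))$. For instance, Guo, Liu and Xi
\cite{glx} prove $L^p\to L^q$ bounds for negatively curved surfaces in
$\RR^3$ when $q>22/7$ and $q>2p'$. These improve to $B^0_{p,q}\to L^q$ in
the same range.

Two limitations should be stated. First, on a surface for which the
restriction conjecture is open, sufficiency for large $p$ remains open as
well; we have shown only that it is no harder than the conjecture. Second,
the exponent $\gamma$ in \eqref{eq:bilinear} is not optimal. For
$\mathbb S^2$, the sharp separated-band estimate of \cite{shahmurov}
corresponds to $\gamma=1/2$, and our argument does not recover that rate.
Any positive $\gamma$ is enough for the Besov bounds.

It remains to find the best $\gamma$ in higher dimensions, and to decide
whether it depends on the signature of the curvature. One may also ask for
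the analogous classification on surfaces of finite type and for
oscillatory integral operators with variable coefficients.

\end{document}
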